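\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Searchlight and Creeping Waves at an Inflection]
{Complete Searchlight Asymptotics and Creeping Waves at a Boundary Inflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Popov's inner problem for a whispering gallery wave arriving at an inflection point of the boundary. Smyshlyaev and Kamotski justified the leading term of the outgoing searchlight in $L^2$. We justify the whole expansion, with all derivatives and uniformly up to the boundary. We show that the amplitudes of smooth rapidly decaying solutions are exactly the Schwartz functions, and prove the rapid decay of the boundary flux that Popov assumed. We then find the exponentially small field on the convex part of the boundary. The $j$-th whispering gallery mode is exactly a linear combination of the first $j$ creeping waves, and the $j$-th of them enters with coefficient one. Consequently the searchlight amplitude of every mode is an entire function with explicit tails, and the scattering data are expressed through Borel sums of Popov's formal series.
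\end{abstract}

\maketitle

\section{Introduction}

A high-frequency wave can travel along a concave boundary inside a thin layer, as a whispering gallery mode. The layer breaks down where the curvature changes sign. The wave then leaves along the tangent at the inflection point as a narrow beam, the \emph{searchlight}, and an exponentially small part of it is expected to follow the convex boundary as creeping waves. Popov \cite{P79} showed that for the Helmholtz equation with large wavenumber $k$ this transition takes place in a region of length $k^{-1/5}$ and width $k^{-3/5}$. In that region it is governed by a Schr\"odinger equation on a half-line with potential $-xt$.

The variables in this inner problem do not separate, and no solution in closed form is known. Contour integrals that reproduce some of its features are studied in \cite{Kaz,HOS,OOTHG}. The closest rigorous result is that of Smyshlyaev and Kamotski \cite{SK}. They proved that the solution converges in $L^2$ to the leading searchlight term, whose amplitude has one derivative and one moment in $L^2$. They left open the behaviour near the boundary past the inflection.

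We prove two main results. Theorem \ref{thm1} has the same hypotheses as the main theorem of \cite{SK}. It gives the searchlight expansion to all orders, uniformly up to the boundary, and identifies the class of amplitudes. Theorem \ref{thm2} concerns the whispering gallery modes and goes beyond all orders: it connects them with the creeping waves by an exact triangular formula. For the principal mode the leading creeping wave is found explicitly, including its excitation coefficient.

The proofs rest on complex dilations, a method going back to Aguilar, Balslev and Combes (see \cite{BC}). We also split the data according to the spectrum of the dilation generator, as Perry did in scattering theory \cite{Perry}. Theorem \ref{thm2} has an analogue in the finite-dimensional Landau--Zener problem. There the survival amplitude of an extreme level can be found by going round the origin in complex time \cite{Shytov}, and Sinitsyn, Lin and Chernyak \cite{SLC} passed to further levels by means of exterior powers. We use both ideas. The main difficulty here is that the operators are unbounded, so that in complex time the equation can be solved only in certain directions.

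Section \ref{sec2} formulates the problem and states the main results. Section \ref{sec3} states their consequences for the scattering data. The proofs occupy Sections \ref{sec4}--\ref{sec6}.

\section{Formulation, background, and the main results}\label{sec2}

The inner problem is
\begin{equation}\label{eq}
i\psi_t=-\tfrac12\psi_{xx}-xt\,\psi\quad(x>0,\ t\in\R),\qquad \psi(0,t)=0 .
\end{equation}
Let $\cC$ be the class of its solutions which are infinitely smooth for $x\geq0$ and, together with all derivatives, decay faster than any power of $x$, locally uniformly in $t$. The \emph{flux} of a solution is $f(t)=\psi_x(0,t)$. We write $H=L^2(0,\infty)$, with norm $\|\cdot\|$, and
\[
\langle g,h\rangle=\int_0^\infty gh\,dy,\qquad \hat g(q)=\int_0^\infty e^{-qy}g(y)\,dy .
\]
The form $\langle\cdot,\cdot\rangle$ is bilinear. The symbol $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

For $t<0$, Popov's substitution
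\begin{equation}\label{sub}
\psi(x,t)=\rho^{1/2}v(\rho x,z),\qquad \rho=(-2t)^{1/3},\qquad z=\tfrac{3i}{20}\rho^5,
\end{equation}
turns \eqref{eq} into an equation for $v(\xi,z)$:
\begin{equation}\label{veq}
v_z=Av-\frac1{5z}Bv,\qquad A=-\partial_\xi^2+\xi,\quad B=\xi\partial_\xi+\tfrac12,\qquad v(0,z)=0 .
\end{equation}
The eigenvalues of $A$ are $\nu_1<\nu_2<\dots$, where $\Ai(-\nu_j)=0$. Its orthonormal eigenfunctions are $e_j(\xi)=\Ai(\xi-\nu_j)/\Ai'(-\nu_j)$, so $e_j'(0)=1$. The $j$-th \emph{whispering gallery solution} $\psi_j$ is the unique solution whose image $v_j$ under \eqref{sub} satisfies
\begin{equation}\label{inc}
\|v_j(\cdot,z)-e^{\nu_jz}e_j\|\to0\qquad\text{as } t\to-\infty .
\end{equation}
We denote its flux by $f_j$. Popov \cite{P79} constructed the formal solution
\begin{equation}\label{formal}
e^{\nu_jz}\sum_{m\geq0}a_{j,m}(\xi)z^{-m},\qquad a_{j,0}=e_j,\qquad (A-\nu_j)a_{j,m+1}=(\tfrac15B-m)a_{j,m},
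\end{equation}
with $a_{j,m}(0)=0$. The solvability condition at each step fixes the $e_j$-component of the previous coefficient. Each $a_{j,m}$ is a combination of $e_j$ and $e_j'$ with real polynomial coefficients; for example, $a_{j,1}=(8\nu_j^2/375-\xi^2/20)e_j$.

We use the following results of Babich and Smyshlyaev \cite{BS2}, which are restated in \cite{SK}. The solutions $\psi_j$ exist and belong to $\cC$. Cauchy data in $C_0^\infty(0,\infty)$, given at any time, also produce a solution in $\cC$. Finally, by \cite[(3.1)]{BS2}, every $\psi\in\cC$ satisfies
\begin{equation}\label{BS}
\|x^\alpha\partial_t^\beta\partial_x^\gamma\psi(t_1)\|\leq C_m(1+|t_1|+|t_2|)^m\sum_{3\alpha'+2\gamma'\leq m}\|x^{\alpha'}\partial_x^{\gamma'}\psi(t_2)\|
\end{equation}
for all real $t_1,t_2$, where $m=3\alpha+4\beta+2\gamma$.

For $t>0$, Babich and Smyshlyaev \cite{BS1} introduced the transformation
\begin{equation}\label{SL}
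\psi=t^{-1/2}\exp\Big\{\frac{7i}{120}t^5+\frac i2\eta t^3+\frac i2\eta^2t\Big\}G(\eta,t),\qquad \eta=\frac xt-\frac{t^2}6 .
\end{equation}
It reduces the differential equation to $G_\tau=-\frac i2G_{\eta\eta}$ with $\tau=1/t$, and so suggests an expansion of $G$ in powers of $1/t$. Under an additional assumption they continued their formal construction down to the boundary, where it turns into creeping waves. Popov \cite{P86} expressed the coefficients of the searchlight expansion through the flux, assuming that
\begin{equation}\label{popov}
\int_1^\infty|f(t)|\,t^p\,dt<\infty\qquad\text{for all }p .
\end{equation}
Smyshlyaev \cite{S91} proved that $\int_1^\infty|f|^2t^2dt<\infty$, and \eqref{popov} is recorded as unproved in \cite{SK}. The main theorem of \cite{SK} states that, for $\psi\in\cC$, the function $G(\cdot,t)$ extended by zero converges in $L^2(\R)$ to some $G_0\in H^1(\R)$ with $\eta G_0\in L^2(\R)$, and that it converges weakly in the corresponding norms.

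Our first result is the following. Put
\[
\Phi(\eta,t)=\frac12\int_0^t\Big(\eta+\frac{s^2}2\Big)^2ds=\frac{\eta^2t}2+\frac{\eta t^3}6+\frac{t^5}{40}.
\]

\begin{theorem}\label{thm1}
Let $\psi\in\cC$.

{\rm(i)} The flux and all its derivatives are $O(t^{-\infty})$ as $t\to+\infty$. In particular, \eqref{popov} holds.

{\rm(ii)} The searchlight amplitude belongs to the Schwartz space $\cS(\R)$, and
\begin{equation}\label{G0}
\sqrt{2\pi i}\;G_0(\eta)=\hat\psi(i\eta,0)-\frac i2\int_0^\infty e^{i\Phi(\eta,t)}f(t)\,dt .
\end{equation}
For all integers $N,\alpha,\gamma\geq0$, as $t\to+\infty$,
\begin{equation}\label{full}
\sup_{\eta\geq-t^2/6}\Big|\eta^\alpha\partial_\eta^\gamma\Big(G(\eta,t)-\sum_{m<N}\frac{(-i/2)^m}{m!\,t^m}\,\partial_\eta^{2m}G_0(\eta)\Big)\Big|=O(t^{-N}).
\end{equation}

{\rm(iii)} The map $\psi\mapsto G_0$ is a bijection of $\cC$ onto $\cS(\R)$.
\end{theorem}

By (iii), nothing more can be said about $G_0$ in the class $\cC$. Near the boundary, however, \eqref{full} says only that the field is $O(t^{-\infty})$. To find this field for $\psi_j$ we let $t$ be complex. We continue \eqref{sub} from $\arg t=\pi$, so that
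\[
\arg\rho=\tfrac13(\arg t-\pi),\qquad \arg z=\tfrac53\arg t-\tfrac{7\pi}6 .
\]
The half-axes $t<0$ and $t>0$ become the rays $\arg z=\pi/2$ and $\arg z=-7\pi/6$. Let $\Sigma$ be the sector $|\arg z|<3\pi/2$ on the Riemann surface of the logarithm.

\begin{theorem}\label{thm2}
Each $v_j$ extends to a solution of \eqref{veq} which is entire in $\xi$ and holomorphic in $z\in\Sigma$, also as a function of $z$ with values in $H$. Formula \eqref{sub} represents $\psi_j$ for $t>0$ as well as for $t<0$. Put $v_j^*(\xi,z)=\overline{v_j(\bar\xi,\bar z)}$.

{\rm(i)} As $z\to\infty$, the series \eqref{formal} is the asymptotic expansion of $v_j$ for $-\pi/2<\arg z<3\pi/2$, and of $v_j^*$ for $-3\pi/2<\arg z<\pi/2$. The expansions are uniform in closed subsectors. They hold in $H$, and also uniformly for $\xi$ in bounded subsets of $\mathbb C$.

{\rm(ii)} There are constants $L_{jk}$ such that, throughout $\Sigma$,
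\begin{equation}\label{conn}
v_j=\sum_{k=1}^jL_{jk}\,v_k^*,\qquad L_{jj}=1 .
\end{equation}
\end{theorem}

The sector in which $v_k^*$ has the expansion \eqref{formal} contains the ray $t>0$. On this ray
\begin{equation}\label{pos}
\rho=e^{-i\pi/3}(2t)^{1/3},\qquad z=\tfrac3{20}e^{5\pi i/6}(2t)^{5/3},
\end{equation}
and $\rho^{1/2}e^{\nu_kz}e_k(\rho x)$ is the $k$-th creeping wave. Thus $v_k^*$ is an exact solution with the asymptotics of that wave, and \eqref{conn} connects the two families of modes. Since $\Re z<0$, the first nonzero term of \eqref{conn} dominates, and we obtain the following.

\begin{corollary}\label{cor1}
Let $k=k(j)\leq j$ be the least index with $L_{jk}\neq0$, and let $\rho,z$ be given by \eqref{pos}. As $t\to+\infty$, uniformly for bounded $xt^{1/3}$,
\begin{align*}
\psi_j(x,t)&=L_{jk}\,\rho^{1/2}e^{\nu_kz}\big(e_k(\rho x)+O(t^{-5/3})\big),\\
f_j(t)&=-iL_{jk}\sqrt{2t}\;e^{\nu_kz}\big(1+O(t^{-5/3})\big).
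\end{align*}
In particular, $|f_j(t)|\leq C_jt^{1/2}\exp\{-\frac{3\sqrt3}{40}\nu_1(2t)^{5/3}\}$ for $t\geq1$. This rate is attained by the principal mode:
\[
f_1(t)=-i\sqrt{2t}\,\exp\Big\{\tfrac3{20}e^{5\pi i/6}\nu_1(2t)^{5/3}\Big\}\big(1+O(t^{-5/3})\big).
\]
\end{corollary}

\section{Further consequences of Theorem \ref{thm2}: tails of the searchlight and summation of Popov's series}\label{sec3}

The scattering operator of \cite{SK} sends the $j$-th mode to the searchlight amplitude $G_0^{(j)}$ of $\psi_j$. Theorem \ref{thm2} determines how this amplitude decays on both sides of the beam. Exponential decay as $\eta\to+\infty$ was predicted in \cite{BS1} by formal matching. We continue the flux to complex $t$ by $f_j(t)=\rho^{3/2}\partial_\xi v_j(0,z)$.

\begin{theorem}\label{thm3}
The amplitude $G_0^{(j)}$ is an entire function, and
\begin{equation}\label{contour}
\sqrt{2\pi i}\;G_0^{(j)}(\eta)=\frac1{2i}\int_{i\infty}^{\infty e^{i\gamma}}e^{i\Phi(\eta,t)}f_j(t)\,dt,\qquad 0<\gamma<\frac\pi5 .
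\end{equation}
Let $k=k(j)$. Up to factors $1+O(|\eta|^{-5/6})$, as $\eta\to+\infty$,
\[
G_0^{(j)}(\eta)\sim\frac{e^{-i\pi/6}(8\eta)^{-1/12}}{\sqrt{2\pi}\,\Ai'(-\nu_j)}\exp\Big\{-\tfrac1{15}(2\eta)^{5/2}+\tfrac3{20}e^{-i\pi/3}\nu_j(8\eta)^{5/6}\Big\},
\]
and, as $\eta\to-\infty$,
\[
G_0^{(j)}(\eta)\sim L_{jk}\frac{e^{-i\pi/12}|8\eta|^{-1/12}}{\sqrt{2\pi}\,\Ai'(-\nu_k)}\exp\Big\{\tfrac i{15}|2\eta|^{5/2}+\tfrac3{20}e^{5\pi i/6}\nu_k|8\eta|^{5/6}\Big\}.
\]
\end{theorem}

The functions $v_j$ and the constants $L_{jk}$ can be recovered from the explicit coefficients in \eqref{formal}.

\begin{theorem}\label{thm4}
The series $\mathcal B_j(p)=\sum_{m\geq0}a_{j,m+1}p^m/m!$ converges in $H$ for small $p$. Its sum extends holomorphically to the strip $\nu_j-\nu_{j+1}<\Re p<\nu_j-\nu_{j-1}$, where $\nu_0=-\infty$, and is bounded on the imaginary axis. For $0<\arg z<\pi$,
\begin{equation}\label{borel}
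v_j(z)=e^{\nu_jz}\Big(e_j+\int_0^{-i\infty}e^{-pz}\mathcal B_j(p)\,dp\Big).
\end{equation}
Moreover, $L_{jk}=\langle v_j(s),v_k(e^{i\pi}s)\rangle$ for every $s>0$.
\end{theorem}

\begin{remark}
For $\pi/10<\gamma<\pi/5$ the contour in \eqref{contour} can be taken in the region $-\pi<\arg z<0$. There the functions $v_k^*$ are the complex conjugates of the sums \eqref{borel}, and the constants $L_{jk}$ are pairings of boundary values of the same sums. Hence \eqref{conn}, \eqref{contour} and \eqref{borel} express the whole scattering operator through the Borel sums of \eqref{formal}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We begin with a version of \eqref{eq} with complex coefficients. Let $\cD$ be the domain of the oscillator $K=-\partial_y^2+y^2$ in $H$ with the Dirichlet condition. For $g\in\cD$ the norms of $g''$, $yg'$ and $y^2g$ are bounded by $C\|Kg\|$. Put
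\[
T_\lambda g(y)=\lambda^{1/2}g(\lambda y)\quad(\lambda>0),\qquad \sigma_n=\nu_1+\dots+\nu_n .
\]
Exterior products are normed so that $\|g_1\wedge\dots\wedge g_n\|^2$ is the Gram determinant.

\begin{lemma}\label{lem1}
Let $\Re a\geq0$, $\Re b\geq0$ and $g\in\cD$. The problem
\begin{equation}\label{ab}
u_s=\tfrac a2u_{yy}-b|s|y\,u\quad(s\geq s_0),\qquad u(s_0)=g,
\end{equation}
has a unique solution $u(s)=U_{a,b}(s,s_0)g$ which is locally bounded in $\cD$ and locally Lipschitz in $H$. The operators $U=U_{a,b}(s,s_0)$ extend to contractions of $H$, strongly continuous in all four variables. They are holomorphic in $(a,b)$ for $\Re a,\Re b>0$, and unitary for imaginary $a,b$. For $\lambda>0$,
\begin{equation}\label{scal}
T_\lambda U_{a,b}=U_{\lambda^{-2}a,\lambda b}T_\lambda,\qquad U_{a,b}(\lambda s,\lambda s_0)=U_{\lambda a,\lambda^2b}(s,s_0).
\end{equation}
Finally, with $I=(\frac12\Re a)^{1/3}(\Re b)^{2/3}\int_{s_0}^s|s'|^{2/3}ds'$,
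\begin{equation}\label{wedge}
\|Ug_1\wedge\dots\wedge Ug_n\|\leq e^{-\sigma_nI}\,\|g_1\wedge\dots\wedge g_n\| .
\end{equation}
\end{lemma}

\begin{proof}
Write the equation as $u_s=-Mu$. The operator $M$ is accretive on $\cD$, which gives uniqueness and contractivity. Let $u_m$ be the Galerkin approximations in the span of the first $m$ eigenfunctions of $K$. These are odd Hermite functions, so $Mu_m\in\cD$. The commutator $[K,M]=a(2y\partial_y+1)-2b|s|\partial_y$ is $K$-bounded. Therefore
\[
\frac d{ds}\|Ku_m\|^2\leq C(1+|s|)\|Ku_m\|^2,
\]
with $C$ independent of $m$ and locally uniform in $(a,b)$. Thus $u_m$ is locally bounded in $\cD$ and $\partial_su_m$ is locally bounded in $H$. By compactness and uniqueness, $u_m$ converges to a solution.

The approximations are entire in $(a,b)$, so Vitali's theorem gives holomorphy. For $g\in\cD$ the energy inequality shows that $Ug$ is locally Lipschitz in all the parameters, and strong continuity follows by density. For imaginary $a,b$ the inverse of $U$ is $U_{-a,-b}(-s_0,-s)$. The relations \eqref{scal} follow from uniqueness.

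The logarithmic derivative of the Gram determinant of $n$ independent solutions is $-2$ times the trace, over their span, of the form $\frac12\Re a\,\|u_y\|^2+|s|\Re b\,\|y^{1/2}u\|^2$. By scaling and the min-max principle, this trace is at least $\sigma_n(\frac12\Re a)^{1/3}(|s|\Re b)^{2/3}$. This gives \eqref{wedge}.
\end{proof}

By a \emph{dilation family} we mean an $H$-valued function $\mu\mapsto g_\mu$ which is continuous in a closed sector with the vertex removed, is holomorphic inside it, and satisfies $g_{\lambda\mu}=T_\lambda g_\mu$ for $\lambda>0$. Our sectors will contain $\mu=1$. The function $\mu^{1/2}\hat g_\mu(\mu q)$ is holomorphic in $\mu$ and constant on rays. Hence
\begin{equation}\label{lap}
\hat g_1(q)=\mu^{1/2}\hat g_\mu(\mu q)\qquad\text{if }\ \Re q>0,\ \ \Re(\mu q)>0 .
\end{equation}
If the sector lies in $0\leq\arg\mu\leq\pi/2$ and $t\geq0$, then by Lemma \ref{lem1}
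\begin{equation}\label{umu}
u_\mu(t)=U_{i\mu^{-2},-i\mu}(t,0)\,g_\mu
\end{equation}
is again a dilation family. Its member $u_1$ is the solution of \eqref{eq} with data $g_1$ at $t=0$. We put $\omega=e^{i\pi/3}$ and note that
\begin{equation}\label{omega}
i\omega^{-2}=-i\omega=-i\omega^{-5}=e^{-i\pi/6}.
\end{equation}

\begin{lemma}\label{lem2}
Assertion {\rm(i)} of Theorem \ref{thm1} holds.
\end{lemma}

\begin{proof}
Let $g=\psi(\cdot,0)$. The map $g\mapsto h(w)=e^{w/2}g(e^w)$ is unitary from $H$ onto $L^2(\R)$ and turns $T_\lambda$ into translation by $\log\lambda$. In our case $h\in\cS(\R)$. Let $h^R$ be obtained by restricting the Fourier transform of $h$ to $[-R,R]$, and let $g_\mu\in H$ correspond to $h^R(w+\log\mu)$. This is a dilation family, and
\[
\|g-g_1\|=O(R^{-\infty}),\qquad \|g_\omega\|\leq e^{\pi R/3}\|g\| .
\]
Define $u_\mu$ by \eqref{umu}. Then $\|\psi(t)-u_1(t)\|=\|g-g_1\|$. By \eqref{omega} and \eqref{wedge} with $n=1$, we have $\|u_\omega(t)\|\leq e^{-ct^{5/3}}\|g_\omega\|$ with $c>0$. Applying \eqref{lap} to $u_\mu(t)$ and choosing $R=t$, we obtain
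\[
\sup_{q\geq1}|\hat\psi(q,t)|\leq\|g-g_1\|+\|u_\omega(t)\|=O(t^{-\infty}).
\]
Integration by parts gives $f=q^2\hat\psi-\widehat{\psi_{xx}}$. By \eqref{BS}, the last term is at most $Cq^{-1/2}t^4$ in modulus. Taking $q=t^N$ with $N$ arbitrary shows that $f=O(t^{-\infty})$.

By \eqref{BS} and the Sobolev inequality, each derivative of $f$ grows at most polynomially. The inequality $\sup|f^{(m)}|^2\leq C\sup|f|\,(\sup|f|+\sup|f^{(2m)}|)$ on $[t,t+1]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, {\rm(ii)} and {\rm(iii)}]
Put $\mathcal P=\partial_t-\frac i2\partial_x^2-ixt$ and $S(\tau)=\exp(-\frac i2\tau\partial_\eta^2)$. The latter is a strongly continuous group on each space $X^m=\{G\in H^m(\R):\eta^mG\in L^2(\R)\}$.

(ii) By \eqref{eq}, every $\partial_x^n\psi(0,t)$ is a finite combination of derivatives of $f$ with polynomial coefficients. By Lemma \ref{lem2} it is $O(t^{-\infty})$, together with its derivatives. Fix $m$ and a function $\chi\in C_0^\infty(\R)$ equal to one near zero, and put
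\[
\tilde\psi=\psi-\chi(x)\sum_{n\leq m+2}\partial_x^n\psi(0,t)\frac{x^n}{n!}\quad(x\geq0),\qquad\tilde\psi=0\quad(x<0).
\]
This function is of class $C^{m+2}$ in $x\in\R$. The residual $\mathcal P\tilde\psi$ is supported in a fixed $x$-interval and is $O(t^{-\infty})$ in $C^m$. On such an interval the transformation \eqref{SL} costs only powers of $t$. So the image $\tilde G$ of $\tilde\psi$ satisfies
\[
\tilde G_\tau+\tfrac i2\tilde G_{\eta\eta}=O(t^{-\infty})\quad\text{in }X^m .
\]
It follows that $S(-\tau)\tilde G$ has a limit $G_0$ in $X^m$ as $\tau\to0$, and that $\tilde G=S(\tau)G_0+O(t^{-\infty})$ in $X^m$. On $\eta\geq-t^2/6$ the difference $G-\tilde G$ is $O(t^{-\infty})$ in all weighted norms. Hence $G_0$ is the $L^2$-limit of $G$ and does not depend on $m$. Therefore $G_0\in\cS(\R)$, and Taylor's formula for $S(\tau)G_0$ gives \eqref{full}.

To prove \eqref{G0}, put $F(\eta,t)=e^{i\Phi(\eta,t)}\hat\psi\big(i(\eta+t^2/2),t\big)$. Equation \eqref{eq} gives $\hat\psi_t=\frac i2(q^2\hat\psi-f)-it\hat\psi_q$, and so
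\begin{equation}\label{Ft}
F_t=-\tfrac i2e^{i\Phi}f .
\end{equation}
On the other hand, substituting \eqref{SL}, with $G$ extended by zero, we find
\[
F(\eta,t)=t^{1/2}\int_\R e^{it(\eta-\eta')^2/2}G(\eta',t)\,d\eta'=\sqrt{2\pi i}\;S(-\tau)G .
\]
This tends to $\sqrt{2\pi i}\,G_0$ in $L^2(\R)$. Integrating \eqref{Ft} over $t>0$ gives \eqref{G0}.

(iii) The map is linear and $\|G_0\|_{L^2(\R)}=\|\psi(t)\|$, so it is injective. For surjectivity we use Cook's method, as in \cite[Lemma 3]{SK}. Given $G_0\in\cS(\R)$, let $\Psi$ be obtained for $t\geq1$ by putting $G=S(1/t)G_0$ in \eqref{SL} and multiplying by $\chi(x/t^3)$. Here $\chi\in C_0^\infty(0,\infty)$ equals one near $1/6$. Where $\chi(x/t^3)\neq1$ we have $|\eta|\geq ct^2$. Hence $\mathcal P\Psi(\cdot,t)\in C_0^\infty(0,\infty)$ is $O(t^{-\infty})$ in all weighted Sobolev norms.

Let $\varphi\in\cC$ have data $\Psi(\cdot,1)$ at time $1$, and let $\varphi^s\in\cC$ have data $\mathcal P\Psi(\cdot,s)$ at time $s$. By \eqref{BS}, the integral in
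\[
\psi=\varphi+\int_1^\infty\varphi^s\,ds
\]
converges with all weights and derivatives, locally uniformly in $t$. Thus $\psi\in\cC$. Duhamel's formula gives $\|\psi(t)-\Psi(t)\|\leq\int_t^\infty\|\mathcal P\Psi(s)\|\,ds\to0$, so $\psi$ has the amplitude $G_0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We first solve \eqref{veq} along rays. For $\kappa\neq0$ the substitution
\begin{equation}\label{ray}
u(s)=T_r\,v\big(\tfrac3{20}\kappa r^5\big),\qquad r=|2s|^{1/3},
\end{equation}
turns \eqref{veq} into \eqref{ab}, with $a=b=\kappa$ for $s<0$ and $a=b=-\kappa$ for $s>0$. We use the first form if $\Re\kappa\geq0$ and the second if $\Re\kappa\leq0$. Lemma \ref{lem1} then defines a propagator $V(z,z')$ for \eqref{veq} whenever $z$ and $z'$ lie on one ray from the origin and $\Re z\leq\Re z'$. It is unitary on the imaginary axis, and \eqref{wedge} becomes
\begin{equation}\label{Vw}
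\|V(z,z')g_1\wedge\dots\wedge V(z,z')g_n\|\leq e^{\sigma_n\Re(z-z')}\|g_1\wedge\dots\wedge g_n\| .
\end{equation}
For fixed $\lambda\geq1$ the operator $V(z,\lambda z)$ is holomorphic for $\Re z>0$ and strongly continuous for $\Re z\geq0$, $z\neq0$.

A \emph{ray solution} is an $H$-valued function with $v(z)=V(z,z')v(z')$ for all such pairs $z,z'$ in its domain. By density of $\cD$, it satisfies along each ray
\begin{equation}\label{weak}
\frac d{dz}\langle v,\chi\rangle=\Big\langle v,\Big(A+\frac1{5z}B\Big)\chi\Big\rangle,\qquad\chi\in\cD .
\end{equation}

We shall use the following form of the Phragm\'en--Lindel\"of principle. If $h$ is bounded and holomorphic for $|z|\geq1$, $|\arg z|\leq\theta$, and is $O(|z|^{-N})$ on the positive axis, then
\begin{equation}\label{PL}
h(z)=O\big(|z|^{-N(1-|\arg z|/\theta)}\big).
\end{equation}
Indeed, $(1-|\arg z|/\theta)\log|z|$ is harmonic in each half of the sector. The same estimate holds in a sector which is not symmetric, with a different $\theta$ on each side, and for functions with values in a Hilbert space.

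The next lemma converts estimates in $H$ into pointwise ones.

\begin{lemma}\label{lem3}
Let $0<\delta\leq\min(1,|z_0|/2)$. Suppose that $v$ is holomorphic with values in $H$ for $|z-z_0|<\delta$, satisfies \eqref{weak}, and $\|v\|\leq1$. Then $v$ is entire in $\xi$, $v(0,z)=0$, and $|v_\xi(0,z_0)|\leq C\delta^{-3/4}$ with an absolute constant $C$. If $\delta=1$, then $|v(\xi,z_0)|\leq C_X$ for complex $|\xi|\leq X$, where $C_X$ depends only on $X$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $v_{\xi\xi}=\xi v-\frac1{5z}Bv-v_z$ in distributions, and $v_z\in H$. Hence $v\in H^2_{\rm loc}[0,\infty)$. Testing with $\chi\in\cD$ such that $\chi'(0)\neq0$ gives $v(0,z)=0$. Put $\phi(z)=v_\xi(0,z)$. For every smooth rapidly decaying $\chi$, integration by parts now gives
\begin{equation}\label{weak2}
\langle v_z,\chi\rangle=\chi(0)\phi+\Big\langle v,-\chi''+\xi\chi+\frac1{5z}B\chi\Big\rangle .
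\end{equation}
So $\phi$ is holomorphic. The choice $\chi=e^{-\xi/\sqrt\delta}$ and Cauchy's inequality for $v_z$ give $|\phi|\leq C\delta^{-3/4}$ for $|z-z_0|\leq\delta/2$.

Integrating the equation twice, we get $v=\xi\phi+Jv$, where
\[
Jv=\int_0^\xi\Big\{(\xi-s)\Big(s+\frac1{10z}-\partial_z\Big)-\frac s{5z}\Big\}v(s,z)\,ds .
\]
In the expansion of $J^m$, a term with $l\leq m$ differentiations in $z$ contains at least $m+l$ integrations in $\xi$. By Cauchy's inequalities on nested discs, the differentiations cost at most $(C/\delta)^l\,l!$. Thus $J^m$ is bounded by $C^m/(m-1)!$ on any bounded range of $\xi$, after a fixed shrinking of the disc, with $C$ depending only on $\delta$ and that range. Hence $J^mv\to0$ and $v=\sum_{m\geq0}J^m(\xi\phi)$. The terms of this series are polynomials in $\xi$, and the same bound applies to them for complex $\xi$.
\end{proof}

We now continue $v_j$ into the right half-plane. For $j>1$, estimate \eqref{Vw} with $n=1$ is too weak to control errors of the size of $e^{\nu_jz}$. For the exterior product of the first $n$ solutions, however, \eqref{Vw} gives exactly the right exponent.

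Let $v_j^{N}$ be the sum of the terms with $m\leq N$ in \eqref{formal}, and put $W_n^N=v_1^N\wedge\dots\wedge v_n^N$.

\begin{lemma}\label{lem4}
The functions $v_j$ extend to ray solutions which are continuous for $\Re z\geq0$, $z\neq0$, and holomorphic for $\Re z>0$. In this half-plane $\|v_j(z)\|\leq Ce^{C|z|}$, and \eqref{conn} holds. The product $W_n=v_1\wedge\dots\wedge v_n$ satisfies, for all $N\geq1$,
\begin{equation}\label{Wn}
\|W_n(z)-W_n^N(z)\|\leq C_{n,N}\,e^{\sigma_n\Re z}|z|^{-N},\qquad\Re z\geq0,\ \ |z|\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
1. The residual of $v_j^N$ in \eqref{veq} is $e^{\nu_jz}z^{-N-1}(\frac15B-N)a_{j,N}$. Let $V$ act on exterior products factor by factor. By Duhamel's formula and \eqref{Vw}, for $|\lambda z|\geq1$,
\[
\big\|\partial_\lambda\big[V(z,\lambda z)W_n^N(\lambda z)\big]\big\|\leq C|z|\,e^{\sigma_n\Re z}|\lambda z|^{-N-1}.
\]
So we may \emph{define} $W_n(z)=\lim_{\lambda\to\infty}V(z,\lambda z)W_n^N(\lambda z)$. The convergence is locally uniform in the closed half-plane without the origin, and by \eqref{Vw} the limit does not depend on $N$. It is holomorphic inside the half-plane and satisfies \eqref{Wn}, as well as
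\[
V(z,z')W_n(z')=W_n(z),\qquad W_n(\bar z)=\overline{W_n(z)} .
\]
On the ray $\arg z=\pi/2$ the propagator is unitary, and by \eqref{inc} the same argument applies to each factor separately. On this ray, therefore,
\begin{equation}\label{axis}
v_j=v_j^N+O(|z|^{-N}),\qquad W_n=v_1\wedge\dots\wedge v_n .
\end{equation}

2. As a limit of decomposable vectors, $W_n(z)$ is decomposable. By \eqref{Wn}, $e^{-\sigma_nz}W_n(z)$ tends to $e_1\wedge\dots\wedge e_n$. So for $|z|\geq R$, with $R$ large, $W_n(z)$ represents an $n$-dimensional subspace $E(z)\subset H$ on which $c_k=\langle v,e_k\rangle$, $k\leq n$, are coordinates. Write $v=\Gamma(z)c$ for $v\in E(z)$. By Cramer's rule, the columns of $\Gamma$ are, up to sign, contractions of $W_n$ with $n-1$ of the vectors $e_k$, divided by $\langle W_n,e_1\wedge\dots\wedge e_n\rangle$. Thus $\Gamma$ is holomorphic, bounded and continuous up to the boundary, and $\Gamma(z)c\to\sum c_ke_k$ as $z\to\infty$.

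The operator $V(z,z')$ maps $E(z')$ bijectively onto $E(z)$. On each ray, the ray solutions lying in $E$ therefore form an $n$-dimensional space. By \eqref{weak}, their coordinates solve
\begin{equation}\label{ode}
c_k'=\nu_kc_k+\frac1{5z}\langle\Gamma(z)c,Be_k\rangle,\qquad k=1,\dots,n,
\end{equation}
and by counting dimensions every solution of \eqref{ode} on the ray arises in this way.

3. The linear system \eqref{ode} has bounded coefficients in the simply connected set $\{\Re z\geq0,\ |z|\geq R\}$. They are holomorphic inside and continuous up to the boundary. So the solutions that correspond to $v_1,\dots,v_n$ on $\arg z=\pi/2$ extend to this set, with at most exponential growth. We extend $v_j=\Gamma c$ to $|z|<R$ by $v_j(z)=V(z,\lambda z)v_j(\lambda z)$, which is bounded there. A holomorphic function is determined by its values on a boundary segment. Hence the extension does not depend on $n\geq j$, and $W_n=v_1\wedge\dots\wedge v_n$ in the whole half-plane.

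The functions $v_j^*$ are also ray solutions, and $v_1^*\wedge\dots\wedge v_n^*=W_n$ by the symmetry of $W_n$. So $(v_j)_{j\leq n}$ and $(v_j^*)_{j\leq n}$ give two fundamental systems of \eqref{ode}, related by a constant matrix of determinant one. Since this holds for every $n$, the matrix is triangular with unit diagonal. This is \eqref{conn}.
\end{proof}

Outside the right half-plane, rays can be followed only outwards from the origin. We therefore need the data at $t=0$ in a wider sector. Fix $j$, and write $v=v_j$ and $g=\psi_j(\cdot,0)$. We parametrise $z$ by
\begin{equation}\label{par}
z=\tfrac3{20}\kappa,\qquad\kappa=i\mu^{-5}.
\end{equation}
The half-plane $\Re z\geq0$ corresponds to $0\leq\arg\mu\leq\pi/5$, and $\Sigma$ corresponds to $-\pi/5<\arg\mu<2\pi/5$. For $0\leq\arg\mu\leq\pi/5$ put
\begin{equation}\label{gmu}
g_\mu=U_{\kappa,\kappa}(0,-\tfrac12)\,v(\tfrac3{20}\kappa)=\lim_{r\to0}T_r\,v(\tfrac3{20}\kappa r^5).
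\end{equation}
The first expression is holomorphic inside the sector and continuous up to its sides. The second shows that $g_{\lambda\mu}=T_\lambda g_\mu$ and $g_1=g$. So $g_\mu$ is a dilation family.

\begin{lemma}\label{lem5}
The family $g_\mu$ extends holomorphically to $-\pi/5<\arg\mu<2\pi/5$. The function $\hat g$ is entire, and for $\gamma\in(2\pi/5,3\pi/5)\cup(4\pi/5,\pi)$
\begin{equation}\label{ghat}
\hat g(i\eta)=\frac i2\int_0^{\infty e^{i\gamma}}e^{i\Phi(\eta,t)}f_j(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The half-plane $\Re z>0$ corresponds to $2\pi/5<\arg t<\pi$. By Lemmas \ref{lem3} and \ref{lem4}, the function $f_j=\rho^{3/2}v_\xi(0,z)$ satisfies in closed subsectors
\begin{equation}\label{fbd}
|f_j(t)|\leq C|t|^{-3/4}e^{C|t|^{5/3}} .
\end{equation}
Let $\arg t=\gamma$ and $\mu=|\rho|/\rho$. Take $\eta$ in the nonempty open set where $\Re(i\eta)>0$ and $\Re(i\mu\eta)>0$. Put
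\[
F(t)=e^{i\Phi(\eta,t)}\rho^{-1/2}\,\hat v(q,z),\qquad q=\frac i\rho\Big(\eta+\frac{t^2}2\Big)=\frac{i\eta}\rho+\frac56z ,
\]
and note that $\Re q>0$. Taking $\chi=e^{-q\xi}$ in \eqref{weak2} gives
\[
\hat v_z=-q^2\hat v+v_\xi(0,z)-\hat v_q+\frac1{5z}\big(q\hat v_q+\tfrac12\hat v\big).
\]
Since $z_t=-\frac i2\rho^2$, $\rho_t/\rho=z_t/(5z)$ and $q_t=z_t\big(1-q/(5z)\big)$, it follows that \eqref{Ft} holds along the ray. As $t\to0$, \eqref{gmu} and \eqref{lap} give $F\to\mu^{1/2}\hat g_\mu(i\mu\eta)=\hat g(i\eta)$. As $t\to\infty$, $F\to0$ because $\sin5\gamma>0$. This proves \eqref{ghat} on an open set of $\eta$, and by \eqref{fbd} its right side is entire.

Now let $\eta=\eta'e^{2i\gamma}$ with $\eta'$ real, and $t=re^{i\gamma}$. The quadratic form $\eta'^2/2+\eta'r^2/6+r^4/40$ in $(\eta',r^2)$ is positive definite, so
\[
\Im\Phi(\eta,t)=\Phi(\eta',r)\sin5\gamma\geq c\,(\eta'^2r+r^5).
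\]
By \eqref{fbd} and \eqref{ghat}, $\hat g(i\eta)=O(|\eta|^{-1/2})$ on this line, locally uniformly in $\gamma$. As $\gamma$ varies, these lines fill the two sectors
\[
-2\pi/5<\arg(\pm\eta)<\pi/5 .
\]
On the real axis $\hat g(i\eta)=O(\eta^{-2})$, since $g$ is smooth, decays rapidly and vanishes at zero. By \eqref{PL}, in each closed subsector $\hat g(i\eta)=O(|\eta|^{-1/2-\delta})$ for some $\delta\in(0,1/2)$.

In the inversion formula $g(x)=\frac1{2\pi}\int_\R e^{i\eta x}\hat g(i\eta)\,d\eta$, $x>0$, we may therefore rotate the two half-axes to $\arg\eta=\pi/5-\varepsilon$ and $\arg\eta=3\pi/5+\varepsilon$. The resulting integrals continue $g$ holomorphically to $-\pi/5<\arg x<2\pi/5$. In closed subsectors they give
\[
|g(x)|\leq C\min\big(|x|^{\delta-1/2},|x|^{-1}\big).
\]
So $\mu^{1/2}g(\mu\,\cdot)$ is holomorphic with values in $H$. It agrees with $g_\mu$ for $\mu>0$, and is therefore the required extension.
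\end{proof}

\begin{lemma}\label{lem6}
The functions $v_j$ extend to holomorphic ray solutions in $\Sigma$. In closed subsectors $\|v_j(z)\|\leq Ce^{C|z|}$, and $e^{-\sigma_nz}W_n(z)$ is bounded. Formula \eqref{sub} represents $\psi_j$ for $t>0$.
\end{lemma}

\begin{proof}
For $\pi/2\leq|\arg z|<3\pi/2$ define, in the notation \eqref{par},
\begin{equation}\label{out}
v(z)=U_{-\kappa,-\kappa}(\tfrac12,0)\,g_\mu .
\end{equation}
This function is holomorphic inside the two sectors and continuous up to the rays $\arg z=\pm\pi/2$. On these rays the operator in \eqref{out} is the inverse of the one in \eqref{gmu}, so the two definitions of $v$ agree. By Morera's theorem, $v$ is holomorphic in $\Sigma$. By \eqref{scal},
\begin{equation}\label{out2}
U_{-\kappa,-\kappa}(s,0)\,g_\mu=T_r\,v(\tfrac3{20}\kappa r^5),\qquad r=(2s)^{1/3},
\end{equation}
so $v$ is a ray solution. The norm of $g_\mu$ depends only on $\arg\mu$, and it does so continuously. Hence \eqref{wedge}, applied to \eqref{out} for $j=1,\dots,n$, gives $\|W_n(z)\|\leq Ce^{\sigma_n\Re z}$, while each $\|v_j(z)\|$ is bounded. Together with Lemma \ref{lem4} this proves the estimates.

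Fix $t>0$ and define $u_\mu(t)$ by \eqref{umu} for $0\leq\arg\mu<2\pi/5$, so that $u_1(t)=\psi_j(\cdot,t)$. By \eqref{omega} and \eqref{out2}, $u_\omega(t)=T_{|\rho|}v(z)$, with $\rho=|\rho|/\omega$ and $z$ as in \eqref{pos}. The function $h(x)=\rho^{1/2}v(\rho x,z)$ is entire by Lemma \ref{lem3}. Thus $u_\mu(t)$ and $\mu^{1/2}h(\mu\,\cdot)$ are holomorphic in $\mu$ with values in $L^2(0,X)$ for every $X$, and they agree on the ray $\arg\mu=\pi/3$. They therefore agree at $\mu=1$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm2}]
By Lemmas \ref{lem3} and \ref{lem6}, the continuation has the stated properties. The identity \eqref{conn} extends to $\Sigma$ by analyticity. It remains to prove (i), and by symmetry it is enough to treat $v_j$.

The function $e^{-\sigma_nz}(W_n-W_n^N)$ is bounded for $|z|\geq1$ in closed subsectors of $\Sigma$. It is $O(|z|^{-N})$ on the positive axis. Since $N$ is arbitrary, \eqref{PL} shows that $e^{-\sigma_nz}W_n$ has an asymptotic expansion in powers of $1/z$ in every closed subsector of $\Sigma$. So $\Gamma$ is defined there for large $|z|$ and also has such an expansion. By \eqref{weak}, the coordinates of $v_1,\dots,v_n$ form a fundamental system of \eqref{ode}.

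We now use a classical theorem \cite[Theorem 12.3]{Wasow}. Let $M(z)$ be a holomorphic matrix with $M\sim M_0+M_1/z+\cdots$ in a sector, where $M_0$ is diagonal with distinct entries. Then, in any closed subsector of opening less than $\pi$, the system $c'=Mc$ has a fundamental matrix $Y(z)\,z^{\operatorname{diag}M_1}e^{M_0z}$ with $Y\sim I+Y_1/z+\cdots$.

For \eqref{ode} we have $M_0=\operatorname{diag}(\nu_k)$, and $\operatorname{diag}M_1=0$ because $\langle e_k,Be_k\rangle=0$. Choose a subsector containing in its interior both the direction $\pi/2$ and a given direction in $(-\pi/2,3\pi/2)$. Applying $\Gamma$ to the $j$-th column, we obtain a solution of the form $e^{\nu_jz}$ times an asymptotic power series with leading term $e_j$. On $\arg z=\pi/2$ it satisfies \eqref{inc}, so it is $v_j$. By \eqref{axis} the series is \eqref{formal}. This proves the expansion in $H$.

Finally, $h=e^{-\nu_jz}(v_j-v_j^N)$ is $O(|z|^{-N})$ in $L^2(0,1)$. By Lemma \ref{lem3}, it is bounded on each disc in the $\xi$-plane, uniformly for large $z$ in a closed subsector. Apply the two-constants theorem to $\int_0^\xi h$ in a larger disc slit along $[0,1]$, and then Cauchy's inequality. This gives $h=O(|z|^{-\theta N})$ for $|\xi|\leq X$, with $\theta>0$ depending only on $X$. Since $N$ is arbitrary, the expansion is uniform for $|\xi|\leq X$. By Cauchy's inequality it can be differentiated in $\xi$, which is what Corollary \ref{cor1} requires.
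\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemmas \ref{lem3} and \ref{lem6}, the bound \eqref{fbd} holds for $0\leq\arg t\leq\pi/2$. Let $\eta$ be real and $0<\gamma<\pi/5$. In the sector $0\leq\arg t\leq\gamma$ we have $\Im\Phi\geq0$ for large $|t|$, and $f_j$ decays exponentially by Theorem \ref{thm2}. So the integral in \eqref{G0} can be rotated to $\arg t=\gamma$. Combining it with \eqref{ghat} on the ray $\arg t=\pi/2$ gives \eqref{contour}, whose right side is entire.

Write $\eta=-t_0^2/2$, with $t_0>0$ if $\eta<0$ and $t_0=i|t_0|$ if $\eta>0$. Then $\Phi_t=(t^2-t_0^2)^2/8$. The only critical points are $\pm t_0$, and
\[
\Phi=\frac{t_0^5}{15}+\frac{t_0^2(t-t_0)^3}6+\frac{t_0(t-t_0)^4}8+\frac{(t-t_0)^5}{40}.
\]
Consider the curves of steepest descent from $t_0$, on which $\Phi=t_0^5/15+is$ with $s>0$. Up to the scale factor $|t_0|$ they depend only on the sign of $\eta$. Note that $\Phi$ is real on the real axis and imaginary on the imaginary axis. In the closed first quadrant a descent curve can tend to infinity only in the directions $\pi/10$ and $\pi/2$, and at most one does so in each direction.

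If $t_0>0$, the curves leaving $t_0$ in the directions $5\pi/6$ and $\pi/6$ cannot meet either axis or each other. So they tend to infinity in the directions $\pi/2$ and $\pi/10$ respectively. If $t_0$ is imaginary, one curve is the imaginary axis above $t_0$, and a second leaves in the direction $-\pi/6$. The second cannot meet the real axis. Nor can it return to the imaginary axis, where the same values of $\Phi$ are taken only on the first curve. So it tends to infinity in the direction $\pi/10$. In both cases we deform the contour in \eqref{contour} onto these two curves.

Let $\rho_0,z_0$ be the values of $\rho,z$ at $t_0$, and put $w=-\frac i2\rho_0^2(t-t_0)$. Then $(t-t_0)/t_0=3w/(5z_0)$. For $|t-t_0|\leq\varepsilon|t_0|$, with $\varepsilon$ small and fixed,
\[
i\Phi=\frac{it_0^5}{15}+\frac{w^3}3+O\Big(\frac{|w|^4}{|z_0|}\Big),\qquad z=z_0+w+O\Big(\frac{|w|^2}{|z_0|}\Big).
\]
In this disc Theorem \ref{thm2} gives $f_j=L\rho^{3/2}e^{\nu z}(1+O(1/|z_0|))$. For $\eta>0$ we have $\arg z_0=-\pi/3$ and $(L,\nu)=(1,\nu_j)$. For $\eta<0$ we have $\arg z_0=-7\pi/6$ and $(L,\nu)=(L_{jk},\nu_k)$. In both cases the contour reaches $w=0$ along $\arg w=-\pi/3$ and leaves along $\arg w=-\pi$.

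On the part of the contour in the disc, the integrand is bounded by a constant times $e^{C|w|-c|w|^3}$, relative to its value at $t_0$. By \eqref{fbd}, the rest of the contour makes a relative contribution $O(e^{-c|t_0|^5})$. Therefore
\[
\sqrt{2\pi i}\;G_0^{(j)}=L\rho_0^{-1/2}e^{it_0^5/15+\nu z_0}\Big(\int_{\infty e^{-i\pi/3}}^{-\infty}e^{w^3/3+\nu w}\,dw+O(1/|z_0|)\Big).
\]
The integral equals $-\pi\Bi(-\nu)+i\pi\Ai(-\nu)$. Since $\Ai(-\nu)=0$, the Wronskian identity shows that this is $1/\Ai'(-\nu)$. It remains to substitute $\rho_0=e^{-i\pi/6}(8\eta)^{1/6}$ for $\eta>0$ and $\rho_0=e^{-i\pi/3}|8\eta|^{1/6}$ for $\eta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The operator $A$ is symmetric and $B$ is antisymmetric for the form $\langle\cdot,\cdot\rangle$. So if $v$ and $\tilde v$ are ray solutions on opposite rays, then $\langle v(z),\tilde v(-z)\rangle$ is constant. For data in $\cD$ this follows by differentiation, and in general it follows by density. Hence the holomorphic function $\langle v_j(z),v_k(e^{i\pi}z)\rangle$ is constant. On $\arg z=-\pi/2$ we have $v_k(e^{i\pi}z)=\overline{v_k^*(z)}$, and the functions $v_k^*(z)$ are orthonormal by \eqref{inc} and unitarity. By \eqref{conn}, the constant is $L_{jk}$.

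For the summation we use the Cauchy integral argument that is standard for ordinary differential equations, cf.\ \cite{Balser}. The function $h(z)=e^{-\nu_jz}v_j(z)$ is bounded for $0\leq\arg z\leq\pi$ and equals $e_j+O(1/z)$ at infinity. Therefore
\begin{equation}\label{cauchy}
h(z)=e_j+\frac1\pi\int_\R\frac{\Im h(s)}{s-z}\,ds,\qquad\Im z>0 .
\end{equation}
We claim that $\Im h$ decays exponentially. For $s>0$ we have $2i\Im v_j=v_j-v_j^*$. By Theorem \ref{thm2}, $\Im h(s)=O(e^{(\nu_{j-1}-\nu_j)s})$ for $j>1$, and $\Im h(s)=0$ for $j=1$.

On $\arg s=\pi$ put $d=\Im v_j$. This is a ray solution, because $V$ is real on the real axis, and $d=O(e^{\nu_js}/|s|)$. For $k\leq j$ the constant $\langle d(s),v_k(|s|)\rangle$ tends to zero as $s\to-\infty$, so it vanishes. Since $e^{-\nu_k|s|}v_k(|s|)\to e_k$, it follows that $\langle d,e_k\rangle=o(\|d\|)$ for $k\leq j$. Consequently, for large $|s|$,
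\[
\tfrac12e^{\sigma_js}\|d(s)\|\leq\|W_j(s)\wedge d(s)\|\leq Ce^{\sigma_{j+1}s},
\]
where the second inequality is \eqref{Vw} with $n=j+1$. Thus $\Im h(s)=O(e^{(\nu_{j+1}-\nu_j)s})$ as $s\to-\infty$, which proves the claim.

Expanding \eqref{cauchy} as $z\to i\infty$ gives $a_{j,m+1}=-\frac1\pi\int_\R s^m\Im h(s)\,ds$. Hence
\[
\mathcal B_j(p)=-\frac1\pi\int_\R e^{ps}\Im h(s)\,ds .
\]
This function is holomorphic in the stated strip and bounded on the imaginary axis. Finally, $\int_0^{-i\infty}e^{-p(z-s)}dp=1/(z-s)$ for $\Im z>0$, so Fubini's theorem turns \eqref{cauchy} into \eqref{borel}.
\end{proof}

\section{Concluding remarks}

The searchlight expansion holds to all orders and up to the boundary for every smooth rapidly decaying solution. For each whispering gallery mode, the field near the convex boundary is a finite sum of creeping waves. For the principal mode, the leading terms of this field and of both tails of the searchlight contain no undetermined constants.

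Some questions remain. For $k<j$, Theorem \ref{thm4} represents $L_{jk}$ through Borel sums, but we have no closed form for it. We have not proved that $L_{j1}\neq0$ for every $j$, so for $j>1$ the index of the dominant creeping wave is known only to satisfy $k(j)\leq j$. In the region between the creeping layer and the searchlight, \eqref{full} controls the absolute error but not the relative one. Finally, all our results concern the inner problem \eqref{eq}; we do not estimate the error with which it approximates the Helmholtz equation.

\end{document}
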